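\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{Stable embeddedness and Dedekind cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\newcommand{\ind}{\downarrow}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a predicate which has $NIP$ in a complete theory $T$, and whose induced structure $\mathcal P$ is rosy. We prove that $P$ is stably embedded if and only if every definable cut of a linear order interpretable in $\mathcal P$ can be defined with parameters from $P$. This is a Marker--Steinhorn theorem with no assumption of an ordering, a topology or a minimality condition. We deduce that every definable set in a structure interpretable in an $o$-minimal structure is stably embedded, which proves a conjecture of Benedikt and Hrushovski.
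\end{abstract}

\section{Introduction and preliminaries}

There are two classical reasons why outside parameters may fail to define new subsets of a structure. One is stability. The other is Dedekind completeness: by the theorem of Marker and Steinhorn \cite{MS}, if an elementary extension of an $o$-minimal structure $M$ realizes only definable cuts of $M$, then it realizes only definable types over $M$. We show that for rosy $NIP$ predicates, cuts are the only obstruction there is.

Let $T$ be a complete theory, $N$ a large saturated model, and $P$ a $\emptyset$-definable set. We also allow $P$ to be a family of $\emptyset$-definable sets in $N^{eq}$, in which case $P^n$ stands for any finite product of them. We write $\mathcal P$ for $P$ equipped with the relations which are $\emptyset$-definable in $N$. ``Definable'' on its own means definable in $N$ with parameters.

\begin{Definition}
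(i) A definable subset of a sort of $\mathcal P^{eq}$ is \emph{coded in $P$} if it can be defined with parameters from $P$. We call $P$ \emph{stably embedded} if all definable subsets of all $P^n$ are coded in $P$.

(ii) $P$ \emph{has $NIP$ in $T$} if no formula $\phi(x,y)$ with $y$ ranging over some $P^n$ has the independence property.

(iii) A \emph{cut over $P$} is a definable initial segment of a linear order $(L,<)$, where $(L,<)$ is definable with parameters in $\mathcal P^{eq}$.
\end{Definition}

A theory is \emph{rosy} if thorn forking has local character on its imaginary sorts. This class contains the simple theories and the $o$-minimal theories, and is closed under interpretation \cite{Onshuus,EO,Adler}. Everything we need about it is listed in Fact \ref{rosy}. Here is the main result.

\begin{Theorem}\label{main}
Suppose that $P$ has $NIP$ in $T$ and that $Th(\mathcal P)$ is rosy. Then $P$ is stably embedded if and only if every cut over $P$ is coded in $P$.
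\end{Theorem}

The closest earlier result is due to Pillay \cite{Pillay}, extending work of Hasson and Onshuus \cite{HO} on $o$-minimal predicates. He assumes that $P$ has $NIP$ in $T$ and that $\mathcal P$ has finite thorn rank (or, in the published version, is rosy), and proves that $P$ is stably embedded once all definable subsets of $P^1$ are coded. This reduces the number of variables, but leaves open what a set which is not coded must look like. Theorem \ref{main} answers that question: if there is such a set, then there is one which is a cut.

Definable linear orders also appear in the proofs of the Marker--Steinhorn theorem by Walsberg \cite{Walsberg} and And\'ujar Guerrero \cite{AG}, where they come from the given ordering and from cell decomposition. Here most of the work is to find an order at all. Simon \cite{Simon} proved that an unstable $NIP$ theory has a $\bigvee$-definable linear quasi-order with infinitely many classes. Such an order can be too coarse to detect the relevant cut, as the ordering of archimedean classes is for a dense pair of real closed fields. We borrow from \cite{Simon}, and from the op-dimension of \cite{GH}, the idea of fixing as many independent directions as possible and examining the one which remains.

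We give two consequences. The first describes exactly what has to be added to a predicate to make it stably embedded.

\begin{Corollary}\label{completion}
Let $T$ be rosy and have $NIP$. Put $P_0=P$, and obtain $P_{n+1}$ from $P_n$ by adding the canonical parameters of all cuts over $P_n$. Then $\bigcup_n P_n$ is stably embedded, and lies in the definable closure of every stably embedded family containing $P$.
\end{Corollary}

The second says that, as far as stable embeddedness goes, structures living inside $o$-minimal ones behave like stable structures, however much of the ordering they have forgotten.

\begin{Theorem}\label{omin}
If $T$ has a model which is interpretable in an $o$-minimal structure, then every $\emptyset$-definable set in $N^{eq}$, and every family of such sets, is stably embedded.
\end{Theorem}

In the terminology of Benedikt and Hrushovski \cite{BH}, every $o$-minimal theory is therefore ``istem''. They conjectured this, and proved it for dense linear orders.

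\vspace{2mm}
\noindent
Neither hypothesis of Theorem \ref{main} can be dropped. If $P$ is one side of the random bipartite graph, then $\mathcal P$ is a pure set and interprets no infinite linear order, but $P$ is not stably embedded.

For rosiness, let $N_0\prec N$ be the tree $\omega^{\leq\omega}$, with $P(N_0)=\omega^{<\omega}$. Trees have $NIP$ \cite{Parigot}, and counting branches shows that $P$ is not stably embedded. Let $L$ be a linear order definable in $\mathcal P^{eq}$ over a finite subtree $F$ of $P(N_0)$. Two tuples conjugate over $F$ which meet no common cone of $N\setminus F$ are exchanged by an automorphism of order at most two fixing $F$. Such an automorphism fixes $L$ pointwise. Comparing any two conjugate tuples with a third in new cones, we get $L\subseteq\dcl(F)$, so $L$ is finite. By Fact \ref{udtfs} below, each definable family of cuts is then uniformly coded in $N_0$, and hence in $N$.

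\vspace{2mm}
\noindent
In Section 2 we show that a parameter from $N$ behaves, over a small base, as if it were independent from all of $P$. In Section 3 we define the boundary of a definable set without using a topology. In Section 4 we pass to boundaries for as long as instability persists, find a generic linear order on the last one, and prove Theorem \ref{main}. The consequences are proved in Section 5.

\section{Thorn independence}

In Sections 2--4 we assume that $P$ has $NIP$ in $T$ and that $Th(\mathcal P)$ is rosy. Put $U=\mathcal P^{eq}$, viewed inside $N^{eq}$. The letters $A,B,C,D$ denote small subsets of $U$, and $a,b,c,d,u,v$ denote finite tuples from $U$. The letter $e$ is reserved for tuples from $N$. Algebraic closure is taken in $U$. Two tuples from $U$ have the same type in $\mathcal P^{eq}$ exactly when they have the same type in $N^{eq}$. We write $\ind$ for thorn independence in $\mathcal P^{eq}$, and say that a formula $\nu(y,d)$ \emph{forks} over $C$ if none of its realizations is independent from $d$ over $C$.

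\begin{Fact}[\cite{Onshuus,Adler}]\label{rosy}
The relation $\ind$ is invariant and symmetric, has finite character, and is unchanged by passing to algebraic closures. Moreover:

(i) $A\ind_C BD$ if and only if $A\ind_C B$ and $A\ind_{CB}D$.

(ii) For all $A,B,C$ there is $A'\equiv_C A$ with $A'\ind_C B$.

(iii) For all $a,B$ there is $C\subseteq B$ with $|C|\leq|T|$ and $a\ind_C B$.

(iv) $a\ind_C a$ if and only if $a\in\acl(C)$.

(v) If $a$ is not independent from $B$ over $C$, then some formula in $\tp(a/BC)$ forks over $C$.
\end{Fact}

A \emph{Morley sequence} over $C$ is an infinite $C$-indiscernible, $C$-independent sequence. The following consequences are standard.

\begin{Remark}\label{standard}
(i) For $q\in S(C)$, the set of pairs $(a,b)$ with $b\models q$ and $a\ind_C b$ is type-definable over $C$. So independence of a family whose members have prescribed types is preserved in arguments using Ramsey's theorem and compactness.

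(ii) If $(b_i:i\in\omega+\Q)$ is $C$-indiscernible, then its second part is a Morley sequence over $C$ together with its first part.

(iii) If $(b_i:i<|T|^+)$ is $C$-independent, then for any $d$ some final segment is independent from $d$ over $C$. Hence a Morley sequence over $C$ which is $Cd$-indiscernible is independent from $d$ over $C$.
\end{Remark}
\noindent
{\em Comments.} Part (i) follows from \ref{rosy}(v). So does the fact that finite satisfiability in the base implies independence, which gives (ii). For (iii), use \ref{rosy}(iii) to find $\alpha$ with $d\ind_{Cb_{<\alpha}}b_{\geq\alpha}$, and apply transitivity.

\begin{Fact}[\cite{EK}, and \cite{CS} when $T$ has $NIP$]\label{udtfs}
For every $NIP$ formula $\phi(x,y)$ there is a formula $\psi(y,z)$ with the following property. For every $e$ and every finite set $F$ of at least two $y$-tuples, there is a tuple $d$ from $F$ such that $\phi(e,y)$ and $\psi(y,d)$ agree on $F$.
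\end{Fact}

The next lemma strengthens \cite[Lemma 3.2]{Pillay}, and uses the same switching argument, which is adapted there from \cite{HO}.

\begin{Lemma}\label{base}
For every finite tuple $e$ from $N$ there is $A$ with the following property: for all $B\supseteq A$ and all $c,d$ there is $c'\equiv_{Be}c$ with $c'\ind_B d$. In particular $\dcl(Be)\cap U\subseteq\acl(B)$ for all $B\supseteq A$.
\end{Lemma}
\begin{proof}
It is enough to find $A$ such that, for all $B\supseteq A$ and all $c$, the type $\tp(c/Be)$ has a $B$-independent pair of realizations. Indeed, applying this to longer and longer tuples and using compactness, we obtain a $B$-independent sequence of $|T|^+$ realizations, and Remark \ref{standard}(iii) applies. The last assertion follows by taking $d=c$.

Suppose that $\tp(c/Be)$ has no such pair. By \ref{rosy}(v) and compactness there are a finite $b\subseteq B$ and formulas $\chi,\nu$ such that $\nu(y,c,b)$ forks over $B$, and
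\begin{equation}\label{clique}
\models\chi(c,b,e)\ \wedge\ \forall y,y'\,\big(\chi(y,b,e)\wedge\chi(y',b,e)\rightarrow\nu(y,y',b)\big).
\end{equation}
The formula $\nu(y,c,b)$ then forks over every subset of $B$.

So if no $A$ works, we can choose $b_i,c_i,\chi_i,\nu_i$ for $i<|T|^{++}$, satisfying (\ref{clique}), such that $\nu_i(y,c_i,b_i)$ forks over $A_ib_i$, where $A_i=\{b_jc_j:j<i\}$. By \ref{rosy}(iii) and Fodor's lemma there are $j$ and a formula $\chi$ such that $b_ic_i\ind_{A_j}A_i$ and $\chi_i=\chi$ for infinitely many $i>j$. Put $C=A_j$, take any $n$ of these indices, and rename them $1,\ldots,n$. The tuples $b_ic_i$ are $C$-independent.

Let $S\subseteq\{1,\ldots,n\}$. For each $i\notin S$ in turn, replace $c_i$ by a tuple $c_i'$ which is conjugate to $c_i$, and independent from $c_i$, over $C$ and all the other current entries. No step changes the type of the whole sequence over $C$. Thus $c_i'\ind_{Cb_i}c_i$, and so $\neg\nu_i(c_i,c_i',b_i)$. Let $e_S$ be the image of $e$ under an automorphism taking the original sequence to the final one. By (\ref{clique}), $\chi(c_i,b_i,e_S)$ holds exactly when $i\in S$. As $n$ is arbitrary, this contradicts $NIP$.
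\end{proof}

\section{Boundaries}

Fix a formula $\phi(x,y)$, with $x$ ranging over a sort $E$ of $N^{eq}$ and $y$ over some $P^n$. A \emph{region} is a subset of $E$ definable with parameters from $U$. We identify a region with its canonical parameter, which lies in $U$. Write $[b]=[b]^1$ for the region $\phi(E,b)$, and $[b]^0$ for its complement.

We will describe the boundary of $[b]$ by saying which regions miss it. The idea is that $R$ misses the boundary if $b$ can be moved freely without changing $R\cap[b]$. This works only for regions independent from $b$, which explains the form of the next definition.

\begin{Definition}
Fix $A$ and $a$. A set or tuple $B$ is \emph{admissible} if $B\ind_A a$. A \emph{definable ideal at $(A,a)$} is a collection $J$ of admissible regions such that:

(i) $\emptyset\in J$, and if the triple $(R,S,S')$ is admissible, $R\subseteq S\cup S'$ and $S,S'\in J$, then $R\in J$;

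(ii) for each formula $\chi(x,z)$ there is a formula over $Aa$ which holds of an admissible $c$ exactly when $\chi(E,c)\in J$.

\noindent
An \emph{ideal at $(A,a)$} is the union of a small directed family of definable ideals at $(A,a)$.
\end{Definition}

Given an ideal $J$, we call its members \emph{null}. For an admissible pair of regions we write $R\approx S$ if their symmetric difference is null. The condition ``$c$ is admissible and $\chi(E,c)$ is not null'' is type-definable over $Aa$. We will constantly use the following consequence of transitivity: if $CB_1$ and $CB_2$ are admissible and $B_1\ind_{ACa}B_2$, then $CB_1B_2$ is admissible. In particular, an $Aa$-independent family of admissible tuples is admissible.

If $C\supseteq A$ is admissible, the \emph{restriction} $J|C=\{R\in J:R\ind_C a\}$ is an ideal at $(C,a)$.

\begin{Lemma}\label{algebraic}
Let $J$ be an ideal at $(A,a)$, let $R(w)$ be an $A$-definable family of regions, and let $b$ be admissible. Suppose that $R(b)\approx S$ for some admissible region $S$ with $S\ind_{Aa}b$.

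(i) If $J$ is definable, there is an $Aa$-definable equivalence relation $\varepsilon$ such that $b/\varepsilon\in\acl(Aa)$, and such that $R(b_1)\approx R(b_2)$ whenever $b_1,b_2$ are $\varepsilon$-equivalent, $Aa$-independent realizations of $\tp(b/Aa)$.

(ii) In any case, $R(b)\approx R(b')$ whenever $b'\equiv_{\acl(Aa)}b$ and $b'\ind_{Aa}b$.
\end{Lemma}
\begin{proof}
Part (ii) follows from (i), applied to a definable ideal contained in $J$ for which $R(b)\approx S$. To prove (i), take all types and independence over $Aa$. Let $p=\tp(b)$, and let $Z,Z'$ range over realizations of $\tp(S)$. For $b_1,b_2\models p$, write $b_1\sim b_2$ if there is $Z\ind b_1b_2$ with $R(b_1)\approx Z\approx R(b_2)$. The pair $b_1b_2$ need not be admissible, but $b_1Z$ and $b_2Z$ are.

Suppose that $b_1\sim b_2$, and that $Z'\ind b_1b_2$ and $Z'\approx R(b_1)$. We may choose the witness $Z$ independent from $b_1b_2Z'$. The triples $(b_1,Z,Z')$ and $(b_2,Z,Z')$ are independent, hence admissible. So $Z'\approx Z$, and then $Z'\approx R(b_2)$.

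Each $b_1\models p$ has some $Z'\approx R(b_1)$ independent from any given small set containing $b_1$. It follows that $\sim$ is an equivalence relation on $p$. It also follows that $b_1\not\sim b_2$ exactly when there is $Z'\ind b_1b_2$ with $R(b_1)\approx Z'\not\approx R(b_2)$. By Remark \ref{standard}(i), both $\sim$ and its complement are type-definable. By compactness $\sim$ is the restriction to $p$ of a definable equivalence relation $\varepsilon$.

If $b_1\sim b_2$ and $b_1\ind b_2$, then $(b_1,b_2,Z)$ is admissible, so $R(b_1)\approx R(b_2)$. Finally choose $b_1\equiv_S b$ with $b_1\ind_S b$. Then $b,b_1,S$ are independent and $b\sim b_1$. So $b/\varepsilon$ is independent from itself, and is algebraic.
\end{proof}

\begin{Definition}
Let $J$ be an ideal at $(A,a)$, and $b$ an admissible $y$-tuple. The \emph{boundary} $\partial_bJ$ is the set of regions $R\ind_A ab$ such that $R\cap[b]\approx R\cap[b']$ for some $b'\equiv_{Aa}b$ with $b'\ind_A abR$.
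\end{Definition}

\begin{Lemma}\label{boundary}
(i) $\partial_bJ$ is an ideal at $(A,ab)$.

(ii) If $R\ind_A ab$ and $R\notin\partial_bJ$, then neither $R\cap[b]$ nor $R\setminus[b]$ is in $J$.

(iii) If $C\supseteq A$ and $C\ind_A ab$, then $\partial_b(J|C)=(\partial_bJ)|C$.
\end{Lemma}
\begin{proof}
Let $D\supseteq A$ with $D\ind_A ab$, and choose $b'\equiv_{\acl(Da)}b$ with $b'\ind_{Da}b$. Then $b'\ind_A abD$. By Lemma \ref{algebraic}(ii) for $J|AR$, every region $R$ definable over $D$ satisfies
\begin{equation}\label{test}
R\in\partial_bJ\iff R\cap[b]\approx R\cap[b'].
\end{equation}
This gives (iii), and also the first axiom for an ideal, since one $b'$ serves for all three regions. It gives (ii) as well: if $R\cap[b]$ or $R\setminus[b]$ is null, then the same holds with $b'$ in place of $b$.

As $\partial_b$ commutes with directed unions, it remains to prove the second axiom when $J$ is definable. Fix $\chi(x,z)$ and put $R_c=\chi(E,c)$. Let $X$ be the set of $c$ with $c\ind_A ab$, and let $X_0=\{c\in X:R_c\in\partial_bJ\}$. In the definition of $\partial_bJ$ we may require $b'\ind_A abc$. So $X$ and $X_0$ are type-definable over $Aab$. We show that $X_0$ is also relatively open in $X$, which makes it relatively definable.

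Let $c_0\in X_0$. Apply Lemma \ref{algebraic}(i) to $J|Ac_0$ and the family $R_{c_0}\cap[y]$, obtaining $\varepsilon(y,y',c_0)$. As the class of $b$ is algebraic, there is $\delta(y,z)\in\tp(b,c_0/Aa)$ such that, for every $c$, the formula $\varepsilon(y,y',c)$ defines an equivalence relation with finitely many classes on $\delta(y,c)$.

The triples $(c,b_1,b_2)$ with $b_1,b_2\equiv_{Aa}b$ and with $a,c,b_1,b_2$ independent over $A$ form a type-definable set. For those among them with $b_1c\equiv_{Aa}b_2c\equiv_{Aa}bc_0$, we have
\[
\varepsilon(b_1,b_2,c)\ \Longrightarrow\ R_c\cap[b_1]\approx R_c\cap[b_2].
\]
By compactness we can strengthen $\delta$ so that this implication holds for all triples in the set which satisfy $\delta(b_1,c)\wedge\delta(b_2,c)$. Now let $c\in X$ satisfy $\delta(b,c)$. Choose $b'\equiv_{\acl(Aac)}b$ with $b'\ind_{Aac}b$. Then $\varepsilon(b,b',c)$ holds, and so $c\in X_0$.
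\end{proof}

\begin{Definition}
Let $J$ be an ideal and $R$ an admissible region.

(i) A sequence $(b_i)$, admissible together with $R$, is \emph{ordered on $R$} if
\[
R\cap\bigcap_{i\in I_0}[b_i]^0\cap\bigcap_{i\in I_1}[b_i]^1
\]
is not null for any finite sets of indices $I_0<I_1$. We call $J$ \emph{unstable} if some sequence indexed by $\Q$ is ordered on $E$.

(ii) The \emph{rank} of $R$ for $J$ is at least $n$ if there is a tree $(c_\sigma:\sigma\in2^{<n})$, admissible together with $R$, such that $R\cap\bigcap_{i<n}[c_{\tau|i}]^{\tau(i)}$ is not null for any $\tau\in2^n$. Null regions have rank $-1$.
\end{Definition}

\begin{Lemma}\label{rank}
(i) If $J$ is not unstable, then all ranks are finite.

(ii) Passing to a restriction of $J$ does not increase ranks. The condition ``$c$ is admissible and $\chi(E,c)$ has rank at least $n$'' is type-definable.

(iii) If $(Q,R)$ is admissible and $Q\subseteq R$, the rank of $Q$ is at most that of $R$. If $(R,c)$ is admissible and both $R\cap[c]$ and $R\setminus[c]$ have rank at least $n$, then $R$ has rank at least $n+1$.
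\end{Lemma}
\begin{proof}
For (i), take a tree of height $n$ as in the definition. Consider the incidence relation between the regions $[c_\sigma]$ and the non-null atoms of the finite Boolean algebra they generate. It contains a binary tree of height $n$, and hence a half graph whose length tends to infinity with $n$ \cite[Lemma 6.7.9]{Hodges}. If $n$ is unbounded, compactness shows that $J$ is unstable.

A tree for a restriction of $J$ is also a tree for $J$. The other assertions follow once we note that a tree for a region $Q$ can be moved over $AaQ$, by \ref{rosy}(ii), so as to be admissible together with any given admissible set over which $Q$ is defined.
\end{proof}

\section{Proof of Theorem \ref{main}}

We keep the notation of Section 3. The main step is the following proposition, which does not use the hypothesis on cuts.

\begin{Proposition}\label{order}
Let $\pi(x)$ be a complete type of $N$ over a small set $A_0\subseteq U$. Suppose that for $e\models\pi$, the set defined by $\phi(e,y)$ is not coded in $P$. Then there are $B\supseteq A_0$, a type $p(y)\in S(B)$ and a $B$-definable relation $<$ such that, for all $B$-independent realizations $c_1,\ldots,c_n$ of $p$:

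(i) the $c_l$ are distinct and are linearly ordered by $<$;

(ii) if $c_1<\cdots<c_n$ and $1\leq k\leq n$, there is $e\models\pi$ such that $\phi(e,c_l)$ holds exactly when $l>k$.
\end{Proposition}

\noindent
{\em Proof of Proposition \ref{order}.}
Let $J_0$ be the set of regions disjoint from $\pi$. It is an ideal at $(A_0,\emptyset)$, being the union over $\theta\in\pi$ of the definable ideals of regions disjoint from $\theta$. It is unstable. Otherwise, by compactness, $\theta(x)\wedge\phi(x,y)$ would be stable for some $\theta\in\pi$. Then $\phi(e,y)$ would be coded, since a type for a stable formula over any set is definable over that set \cite[II.2]{Shelah}.

Say that an ideal has \emph{depth} $k$ if it is obtained from $J_0$ by restrictions and $k$ boundary operations $\partial_{b_1},\ldots,\partial_{b_k}$. By Lemma \ref{boundary}(ii) and induction, if $R$ is not null for such an ideal, then $R\cap\pi$ meets each of the $2^k$ regions $\bigcap_l[b_l]^{\eta(l)}$. By $NIP$, the depths of unstable ideals are bounded. Fix an unstable ideal $J$, at $(A,a)$ say, of greatest depth. From now on ``null'', ``admissible'', ``ordered'' and $\approx$ refer to $J$ unless we say otherwise.

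Call a triple $(C,b,R)$ \emph{active} if $C\supseteq A$, $Cb$ is admissible, $R$ is definable over $C$, and $b$ belongs to a Morley sequence $(b_i:i\in\Q)$ over $Ca$ which is ordered on $R$. Active triples exist, by instability, Ramsey's theorem and Remark \ref{standard}(ii). For an active triple, consider the rank of $R$ for $\partial_b(J|C)$. It is nonnegative by (\ref{test}). It is finite by Lemma \ref{rank}(i) and the choice of $J$. Choose an active triple $(C_0,b,R_0)$ for which this rank takes its least value $\rho$, and let $(b_i:i\in\Q)$ be a corresponding sequence.

We first make the regions $[b_i]$ nested, by Shelah's argument for the strict order property. By $NIP$ there are $n$ and $\eta\in2^n$ with $\bigcap_{l=1}^n[b_l]^{\eta(l)}=\emptyset$. The nondecreasing rearrangement of $\eta$ defines a region whose intersection with $R_0$ is not null. We can pass from this rearrangement to $\eta$ by successively replacing an adjacent $01$ by $10$. At some step, say at positions $k,k+1$, the intersection with $R_0$ becomes null. Let $R$ be the intersection of $R_0$ with the conditions at the other positions at that step, and let $C$ be $C_0$ together with the $b_l$ at those positions. Keep the part of the sequence indexed by the interval $(k-1,k+2)$, and reindex it by $\Q$. It is a Morley sequence over $Ca$, and
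\begin{equation}\label{chain}
\text{for } i<j,\quad (R\cap[b_i])\setminus[b_j]\text{ is null and }(R\cap[b_j])\setminus[b_i]\text{ is not.}
\end{equation}

Put $D=C\cup\{b_i:i\neq0\}$, $B=Da$ and $p=\tp(b_0/B)$. For $c\models p$, say that a region $Q\subseteq R$ with $Q\ind_D ac$ is \emph{full at $c$} if its rank for $\partial_c(J|D)$ is at least $\rho$. By Lemmas \ref{boundary}(iii) and \ref{rank}, the rank of $R$ itself for this ideal is at most $\rho$. The same lemmas and the minimality of $\rho$ give:
\begin{itemize}
\item[(F1)] If $D'\supseteq D$, $D'\ind_D ac$, $Q\subseteq R$ and $(D',c,Q)$ is active, then $Q$ is full at $c$.
\item[(F2)] If $c'\ind_D ac$, then $R\cap[c']$ and $R\setminus[c']$ are not both full at $c$.
\end{itemize}

Let $g:2^n\to2$ be a Boolean function. A \emph{pivot} of $g$ is an index $k$ together with values $\eta(l)$ for $l\neq k$, such that, with these values substituted, $g$ depends on its $k$th argument.

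\begin{Lemma}\label{pivot}
Let $c_1,\ldots,c_n$ be $B$-independent realizations of $p$, and let $g:2^n\to2$ be monotone increasing and nonconstant. Then $g$ has a pivot $(k,\eta)$ such that $Q_{k,\eta}=R\cap\bigcap_{l\neq k}[c_l]^{\eta(l)}$ is full at $c_k$.
\end{Lemma}
\begin{proof}
Suppose not. Note that $a,c_1,\ldots,c_n$ are independent over $D$. By (F1), the triple $(D\cup\{c_l:l\neq k\},c_k,Q_{k,\eta})$ is not active for any pivot $(k,\eta)$.

There is a $B$-independent array $(c_k^i:1\leq k\leq n,\ i\in\Q)$ whose rows are mutually indiscernible over $B$, such that $c_1^{i_1}\ldots c_n^{i_n}\equiv_B c_1\ldots c_n$ for all $i_1,\ldots,i_n$. To obtain it, replace each $c_k$ in turn by infinitely many independent conjugates over all the other current entries, and then use Ramsey's theorem and Remark \ref{standard}(i).

Fix a pivot $(k,\eta)$ and one entry from each row other than the $k$th. Neither the $k$th row nor its reverse is ordered on the corresponding copy of $Q_{k,\eta}$. Now any two disjoint subsets of $\Q$ of size $2r$ have subsets of size $r$, one of which lies entirely below the other. So by indiscernibility there is $m$ such that
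\begin{equation}\label{almost}
R\cap\bigcap_{l\neq k}[c_l^{i_l}]^{\eta(l)}\cap\bigcap_{i\in I_0}[c_k^i]^0\cap\bigcap_{i\in I_1}[c_k^i]^1\quad\text{is null}
\end{equation}
for every pivot $(k,\eta)$, all $i_l$, and all disjoint $I_0,I_1$ of size $m$.

Let $d$ and $d'$ enumerate two disjoint blocks of $2m-1$ columns. For $x\in E$, let $w_k(x)\in2$ be the majority truth value of $\phi(x,c_k^i)$ over the columns of $d$. Define $w'_k(x)$ likewise from $d'$. Put
\[
S(d)=\{x\in R:g(w_1(x),\ldots,w_n(x))=1\}.
\]
This is a member of a $C$-definable family of regions.

\vspace{2mm}
\noindent
{\em Claim.} $S(d)\approx S(d')$.

\noindent
{\em Proof of claim.} Let $x$ lie in the symmetric difference. Change $w(x)$ into $w'(x)$ one coordinate at a time. At some step the value of $g$ changes. This gives a pivot $(k,\eta)$ with $w_k(x)\neq w'_k(x)$ and $\eta(l)\in\{w_l(x),w'_l(x)\}$ for $l\neq k$. Within the two blocks, $\phi(x,y)$ takes each truth value at least $m$ times on row $k$, and takes the value $\eta(l)$ somewhere on row $l$. So $x$ lies in one of finitely many regions (\ref{almost}), proving the claim.

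\vspace{2mm}
Every realization of $p$ is independent from $D$ over $Ca$. Hence $d,d',D$ are independent over $Ca$. By the claim and Lemma \ref{algebraic}(ii) for $J|C$,
\begin{equation}\label{constant}
S(d)\approx S(d'')\quad\text{whenever } d''\equiv_{\acl(Ca)}d \text{ and } d''\ind_{Ca}d.
\end{equation}
On the other hand $g(0,\ldots,0)=0$ and $g(1,\ldots,1)=1$, and each entry of $d$ realizes $p$. So by (\ref{chain}), both $(R\cap[b_{-1}])\setminus S(d)$ and $S(d)\setminus[b_1]$ are null.

Let $\sigma$ be an automorphism fixing $\acl(Ca)$ and taking each $b_i$ to $b_{i+3}$. Then $(R\cap[b_2])\setminus S(\sigma d)$ is null, and $\sigma d\ind_{Ca}b_1b_2$. Choose $d''$ conjugate to $\sigma d$ over $\acl(Ca)b_1b_2$, with $d''\ind_{Ca}db_1b_2$. The set $Cdd''b_1b_2$ is admissible. By (\ref{constant}), up to null regions we have
\[
R\cap[b_2]\subseteq S(d'')\approx S(d)\subseteq[b_1].
\]
This contradicts (\ref{chain}).
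\end{proof}

We now finish the proof of Proposition \ref{order}. For $B$-independent $c,c'\models p$, write $c<c'$ if $R\cap[c']$ is full at $c$.

Lemma \ref{pivot} for the conjunction of two variables shows that $c<c'$ or $c'<c$. The same lemma for their disjunction shows, by (F2), that one of these fails. In particular $c\neq c'$. The lemma for the conjunction of three variables shows that among three independent realizations, one is below both the others. This proves (i). By Lemma \ref{rank}(ii) and the completeness of $p$, the relation $c<c'$ is type-definable over $B$. So is its complement $c'<c$ within the independent pairs. Hence it agrees on those pairs with a $B$-definable relation.

For (ii), let $g$ take the value $1$ when more than $n-k$ of its arguments are $1$. Let $(k',\eta)$ be the pivot given by Lemma \ref{pivot}. Exactly $n-k$ of the values $\eta(l)$ are $1$. By Lemma \ref{rank}(iii) and (F2), $\eta(l)=1$ if and only if $c_{k'}<c_l$. Thus $k'=k$, and $\eta(l)=1$ exactly for $l>k$. By Lemma \ref{boundary}(ii), the region $Q_{k,\eta}\setminus[c_k]$ is not null, so it contains a realization of $\pi$. Proposition \ref{order} is proved.

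\vspace{5mm}
\noindent
{\em Proof of Theorem \ref{main}.}
If $P$ is stably embedded, then every cut over $P$ is certainly coded. For the converse, assume that every cut over $P$ is coded, but that some $\phi(e_0,y)$ is not. Let $A_0$ be given by Lemma \ref{base} for $e_0$, and put $\pi=\tp(e_0/A_0)$. The conclusion of that lemma holds for every $e\models\pi$. Take $B$, $p$ and $<$ from Proposition \ref{order}.

For arbitrary $u,v\models p$, write $u\ll v$ if $u<c<v$ for some $c\models p$ with $c\ind_B uv$. This relation is type-definable over $B$. The witness $c$ can be chosen independent over $B$ from any given small set.

\begin{Lemma}\label{weak}
The relation $\ll$ is a strict partial order on $p$ which agrees with $<$ on $B$-independent pairs. If $u\ll v$ and $b\models p$, then $u\ll b$ or $b\ll v$.
\end{Lemma}
\begin{proof}
For the last assertion, choose the witness $c$ independent from $uvb$ and compare it with $b$. If $u\ll v\ll u$, choose witnesses $c,c'$ with $c'\ind_B uvc$. Then $c<v<c'$ and $c'<u<c$ are independent triples, giving both $c<c'$ and $c'<c$. So $\ll$ is asymmetric. Transitivity follows from these two facts.

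Let $u<v$ be independent, and take $v'\equiv_{Bu}v$ with $v'\ind_B uv$. Either $u<v'<v$ or $u<v<v'$. So $u\ll v$ or $u\ll v'$, and the two statements are equivalent. The converse follows by asymmetry.
\end{proof}

The next lemma is the only place where the hypothesis on cuts is used.

\begin{Lemma}\label{cuts}
Let $C\supseteq B$ be algebraically closed, let $e\models\pi$, and let $q(y)$ be a complete type of $N$ over $Ce$ extending $p$. Let $r\in S(C)$ be a nonforking extension of $p$. If some realization of $r$ is $\ll$-below a realization of $q$, then every realization of $r$ is.
\end{Lemma}
\begin{proof}
By compactness, choose a $B$-definable relation $\prec$ which contains $\ll$ and is asymmetric on $p$. By Lemma \ref{weak}, for $u,v,b\models p$,
\begin{equation}\label{absorb}
u\ll v\prec b\ \Longrightarrow\ u\ll b.
\end{equation}
By compactness again, there is $\delta\in p$ such that $u\ll v\prec b$ implies $u\prec b$ whenever $u,v\models p$ and $\models\delta(b)$.

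Fix a formula $\chi(y,x)$ over $C$ with $\chi(y,e)\in q$, and put
\[
I_x=\{u:\exists y\,(\delta(y)\wedge\chi(y,x)\wedge u\prec y)\}.
\]
On $p$, each $I_x$ is closed downwards under $\ll$.

\vspace{2mm}
\noindent
{\em Claim.} If $e'\models\pi$ and $u,v\models r$, with $u\in I_{e'}$ and $v\notin I_{e'}$, then $u\ll v$.

\noindent
{\em Proof of claim.} By Lemma \ref{base} there is $u'v'\equiv_{Ce'}uv$ with $u'v'\ind_C uv$. As $r$ does not fork over $B$, we have $u'\ind_B uv$ and $u\ind_B u'v'$. Downward closure gives $u'<v$ and $u<v'$. If $u<u'$, then $u'$ witnesses $u\ll v$. If $u'<u$, then $u$ witnesses $u'\ll v'$, and $u\ll v$ follows by conjugacy. This proves the claim.

\vspace{2mm}
By the claim and asymmetry, the sets $I_{e'}$ for $e'\models\pi$ are linearly ordered by inclusion on $r$. By compactness there are $\theta\in\pi$ and a $C$-definable set $Z$ containing $r$ such that the sets $I_x\cap Z$, for $x\in\theta$, form a chain. Hence
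\[
u\preceq v\iff\forall x\in\theta\ (v\in I_x\rightarrow u\in I_x)
\]
is a linear quasi-order on $Z$. It is definable over $C$, and so is definable in $\mathcal P^{eq}$. The set $I_e\cap Z$ induces an initial segment of the quotient order, and is therefore coded. Its canonical parameter lies in $\dcl(Ce)\cap U$, which is $C$ by Lemma \ref{base}. So $I_e$ contains all realizations of $r$ or none. By hypothesis it contains one, so it contains all.

Now let $u\models r$. Two $C$-independent realizations of $r$ are $\ll$-comparable, so by conjugacy there is $v\models r$ with $u\ll v$. We have shown that $v\in I_e$ for every choice of $\chi$. By compactness $v\prec b$ for some $b\models q$, and (\ref{absorb}) gives $u\ll b$.
\end{proof}

Let $\psi(y,z)$ be given by Fact \ref{udtfs} for $\phi$. All of its variables range over $P$. We construct, for each $n$, tuples $d_1,\ldots,d_n$ and types $r_s\in S(B_n)$ for $s\in2^n$, where $B_n=\acl(Bd_1\ldots d_n)$, such that:
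\begin{itemize}
\item[(a)] $r_s$ is a nonforking extension of $p$;
\item[(b)] $\psi(y,d_l)\in r_s$ if and only if $s(l)=1$;
\item[(c)] for all $s,t\in2^n$ there are $u\models r_s$ and $v\models r_t$ with $u\ll v$.
\end{itemize}
By (b), $\psi$ will then have the independence property, which is the required contradiction.

For $n=0$, take any extension of $p$ to $\acl(B)$. Suppose that stage $n$ has been completed. We first observe:
\begin{itemize}
\item[($*$)] If $F$ is finite, $u\in F$ realizes $r_s$, and $t\in2^n$, then there is $v\models r_t$ with $u\ll v$ and $v\ind_{B_n}F$.
\end{itemize}
Indeed, by (c) there is $v\models r_t$ with $u\ll v$. Take a witness $c\ind_B B_nFv$, so that $u\ll c\ll v$, and move $v$ over $B_nc$ to be independent from $F$.

By ($*$) there is an increasing $B_n$-independent sequence which runs twice through the types $r_s$. By (a) it is $B$-independent. By Proposition \ref{order}(ii) there is $e\models\pi$ such that $\phi(e,y)$ is false on the first half of the sequence and true on the second. So each $r_s$ has complete extensions $q_{s0}$ and $q_{s1}$ over $B_ne$ containing $\neg\phi(e,y)$ and $\phi(e,y)$ respectively.

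Next, ($*$) remains true with any $q_{ti}$ in place of $r_t$. To see this, use ($*$) to find $u'\models r_s$ with $u\ll u'$ and $u'\ind_{B_n}F$. By (c), every realization of $q_{ti}$ is above some realization of $r_s$. So Lemma \ref{cuts} gives $v\models q_{ti}$ with $u'\ll v$. By Lemma \ref{base} we can move $v$ over $B_nu'e$ so that $v\ind_{B_nu'}F$. Then $u\ll v$ and $v\ind_{B_n}F$.

We therefore obtain an infinite increasing $B$-independent sequence which runs cyclically through the $2^{n+1}$ types $q_{si}$. By Fact \ref{udtfs} and compactness there is $d_{n+1}$ such that $\psi(y,d_{n+1})$ agrees with $\phi(e,y)$ on this sequence. Group the sequence into consecutive blocks of length $2^{n+1}$. By Ramsey's theorem and Remark \ref{standard}(i), we may replace it by one whose sequence of blocks is indiscernible over $B_{n+1}$. In doing so we keep the entries increasing, $B$-independent and realizing $p$, and we keep the truth values of the $\psi(y,d_l)$ at each position of a block.

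Take the new types to be the types over $B_{n+1}$ of the entries of a block. They satisfy (a) by Remark \ref{standard}(iii), and (b) by construction. Comparing two blocks gives (c). This completes the construction, and the proof of Theorem \ref{main}.

\section{Proofs of Corollary \ref{completion} and Theorem \ref{omin}}

\noindent
{\em Proof of Corollary \ref{completion}.}
Being a linear order and being an initial segment are first order conditions on parameters. So each $P_n$, and hence $P_\omega=\bigcup_nP_n$, is a family of $\emptyset$-definable sets in $N^{eq}$. The structure induced on $P_\omega$ is rosy. A cut over $P_\omega$ involves finitely many of these sets, so it is a cut over some $P_n$ and is coded in $P_{n+1}$. By Theorem \ref{main}, $P_\omega$ is stably embedded.

If $Q$ is stably embedded and $P_n\subseteq\dcl(Q)$, then by compactness every definable subset of a sort of $P_n^{eq}$ is definable over $Q$. So $P_{n+1}\subseteq\dcl(Q)$, and the second assertion follows by induction.

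\vspace{5mm}
\noindent
{\em Proof of Theorem \ref{omin}.}
We may assume that $N$ is interpreted without parameters in a saturated $o$-minimal structure $M$. Let $P$ be a $\emptyset$-definable set in $N^{eq}$, or a family of such sets. Then $T$ has $NIP$ and $\mathcal P$ is rosy. By Theorem \ref{main}, it is enough to show that every cut over $P$ is coded.

From now on $\acl$ and $\dcl$ are taken in $M^{eq}$, and $\rk$ is the $U$-thorn-rank of $M^{eq}$. This rank is finite and bounded on each sort, is additive, and vanishes exactly on algebraic elements \cite{Onshuus}. For a set $\Gamma$ which is type-definable in $M^{eq}$ over a small set $C$, put $\dim\Gamma=\max\{\rk(\gamma/C):\gamma\in\Gamma\}$. This does not depend on $C$.

Suppose that some linear order $L$ in $\mathcal P^{eq}$ has a cut which is not coded. We identify cuts with their canonical parameters. Consider the types in $N$ of such cuts of $L$, over small sets $C\subseteq\mathcal P^{eq}$ over which $L$ is defined. Choose one whose set of realizations $\Gamma$ has least dimension. No member of $\Gamma$ is coded. As $\Gamma$ is linearly ordered by inclusion, it must be infinite. So it contains some $\gamma\notin\acl(C)$.

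Now $\gamma$ is definable over a finite tuple from $M$. Adding the coordinates of this tuple to $C$ one at a time, we find a small set $B\supseteq C$ in $M^{eq}$ and $t\in M$ with $\gamma\in\acl(Bt)\setminus\acl(B)$. The conjugates of $\gamma$ are linearly ordered, so $\gamma\in\dcl(Bt)$. Thus $\gamma=g(t)$, where $(g(s):s\in M)$ is a family of initial segments of $L$ which is $B$-definable in $M$. Let $q$ be the type of $t$ over $B$ in $M$. It is nonalgebraic and convex, and $g$ is a nonconstant map from $q$ to $\Gamma$.

Choose $t_1,t_2\models q$ and $l\in g(t_1)\setminus g(t_2)$, and put $S=\{s\in M:l\in g(s)\}$. By $o$-minimality, the closed interval between $t_1$ and $t_2$ contains a point $t_0$ which is the least or greatest element of a convex component of $S$ or of $M\setminus S$. Then $t_0\models q$ and $t_0\in\acl(Bl)$. We treat the case $t_0\in S$. The other case is the same after replacing each cut by its complement.

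Put $\gamma_0=g(t_0)\in\Gamma$, so that $l\in\gamma_0$. If $\gamma_0$ were the least member of $\Gamma$ containing $l$, it would be definable in $N$ over $Cl$, and hence coded. So there is $l'\in\gamma_0$ such that
\[
\Gamma'=\{\gamma'\in\Gamma:l\in\gamma',\ l'\notin\gamma'\}
\]
is nonempty. Let $\gamma'\in\Gamma'$. The set $\{s\in M:\gamma'\subseteq g(s)\}$ contains $t_0$ and is contained in $S$. So $t_0$ is an endpoint of one of its finitely many convex components, and $t_0\in\acl(B\gamma')$. Therefore
\[
\rk(\gamma'/Bll')\leq\rk(\gamma'/Bt_0)=\rk(\gamma'/B)-\rk(t_0/B)<\dim\Gamma .
\]
Thus $\dim\Gamma'<\dim\Gamma$. But $\Gamma'$ is a nonempty union of types in $N$, over $Cll'\subseteq\mathcal P^{eq}$, of cuts which are not coded. This contradicts the choice of $\Gamma$, and proves Theorem \ref{omin}.

\end{document}
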